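\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\thick}{\operatorname{thick}\nolimits}
\newcommand{\HH}{\operatorname{H}\nolimits}
\newcommand{\E}{\operatorname{E}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\s}{\Sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The thick closure of finite CI-dimension]{On the thick closure of the complexes of finite complete intersection dimension}
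\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D02, 13D05, 13D09, 18G80}

\keywords{Complete intersection dimension, complexity, thick subcategories, virtually small complexes}

\begin{abstract}
We study the thick subcategory generated by all the complexes of finite complete intersection dimension over a local ring. Given a nonzero object of complexity $c$ in it, we build from this object a nonzero complex of any complexity $t \le c$ in $c-t+1$ steps, a bound which is optimal. The hypothesis is strictly weaker than finite complete intersection dimension, for we show that the latter is not preserved by direct sums. It cannot be weakened to finite complexity.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bergh}, Bergh proved that if $M$ is a nonzero complex of finite complete intersection dimension (CI-dimension) over a local ring $A$, then $\thick_{D(A)}(M)$ contains a nonzero complex of complexity $t$ whenever $0 \le t \le \cx M$. The case $t=0$ says that $M$ is virtually small, as had been asked in \cite{DGI}. Such complexes are now known to be proxy small (cf.\ \cite{Letz}). Recently Dey, Ferraro and Gheibi \cite[Theorem 3.4]{DFG} extended Bergh's construction to non-local rings, and arranged that the homology of the new complexes is a sum of shifts of $\HH(M)$. Both constructions repeatedly take the cone of a map from a complex to one of its shifts, and so reach complexity $t$ in the $2^{\cx M-t}$th thickening of $M$.

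We weaken the hypothesis of Bergh's theorem and strengthen its conclusion. Let $M$ be any nonzero object in the thick subcategory generated by \emph{all} the complexes of finite CI-dimension, and put $c= \cx M$. We show in Theorem \ref{main} that for $0 \le t \le c$ the thickening
$$\thick_{D(A)}^{c-t+1}(M)$$
contains a complex of complexity $t$ whose homology is a sum of $2^{c-t}$ shifts of $\HH(M)$. The number $c-t+1$ is best possible, for all $c$ and $t$. It was known in special situations: see \cite[Section 11]{ABIM} and \cite[Theorem 1.2]{Matsui} for complete intersections, and \cite{LetzStephan} for Koszul objects arising from a monoidal action.

To our knowledge, it has been an open question whether the complexes of finite CI-dimension already form a thick subcategory, and even whether they are closed under direct sums. We show in Theorem \ref{sum} that they are not: there is an Artinian local ring with two cyclic modules of finite CI-dimension whose direct sum has infinite CI-dimension.

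Finally, we disprove two natural strengthenings of the main result. Finite complexity alone is not a sufficient hypothesis: for each $c \ge 1$ there is a module $M$ such that every nonzero object of $\thick_{D(A)}(M)$ has complexity exactly $c$ (Theorem \ref{rigid}). Moreover, when $M$ has finite CI-dimension, the thick subcategories of $\thick_{D(A)}(M)$ cannot in general be classified by supports (Proposition \ref{lattice}).

\section{Notation and terminology}

Throughout, $(A,\m,k)$ is a commutative Noetherian local ring, with completion $\widehat{A}$ and derived category $D(A)$. Complexes are indexed homologically, and $\s$ is the suspension. A complex $X$ is \emph{homologically finite} if its total homology $\HH(X)$ is finitely generated. By a \emph{free complex} we mean a bounded below complex of finitely generated free modules. For $X$ homologically finite we write
$$\E(X) = \bigoplus_{n \in \mathbb{Z}} \Ext_A^n(X,k), \qquad \beta_n(X) = \dim_k \Ext_A^n(X,k).$$
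The \emph{complexity} $\cx X$ is the infimum of the integers $t \ge 0$ such that the sequence $\beta_n(X)/n^{t-1}$, $n \ge 1$, is bounded. Thus $\cx X=0$ precisely when $X$ is \emph{perfect}, that is, lies in $\thick_{D(A)}(A)$.

The subcategory $\thick^1_{D(A)}(M)$ consists of the summands of finite sums of shifts of $M$. For $n \ge 2$, the subcategory $\thick^n_{D(A)}(M)$ consists of the summands of those $Y$ which fit in a triangle $X \to Y \to Z \to \s X$ with $X \in \thick^{n-1}_{D(A)}(M)$ and $Z \in \thick^1_{D(A)}(M)$. The union of these thickenings is the thick subcategory $\thick_{D(A)}(M)$ generated by $M$. A nonzero complex $M$ is \emph{virtually small} if $\thick_{D(A)}(M)$ contains a nonzero perfect complex, and \emph{proxy small} if it contains a perfect complex with the same support as $M$.

A \emph{quasi-deformation} $A \to R \leftarrow Q$ consists of a flat local homomorphism $A \to R$ and a surjection $Q \to R$ of local rings, with kernel generated by a regular sequence $g_1, \dots, g_r$. Following \cite{AGP}, a homologically finite complex $M$ has \emph{finite CI-dimension} if $\pd_Q(R \otimes_A M) < \infty$ for some quasi-deformation.

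We need two classical results. For the first, let $G$ be a free resolution of a homologically finite $R$-complex $X$, and let $\ell$ be the residue field of $R$. Lift the differential of $G$ to matrices $\tilde\partial$ over $Q$, and write $\tilde\partial^2 = \sum g_i \tilde\theta_i$. The reductions $\theta_i \colon G \to \s^2 G$ are the \emph{Eisenbud operators} \cite{Eisenbud}. They induce commuting operators on $\Ext_R^*(X,\ell)$, and \emph{Gulliksen's theorem} states that this is a finitely generated $\ell[\theta_1, \dots, \theta_r]$-module if $\pd_Q X< \infty$. See \cite{Gulliksen} and \cite[Section 9.1]{Avramov} for modules; the case of complexes follows by passing to a high syzygy.

For the second, fix a presentation $\widehat{A} = P/I$, where $P$ is a power series ring over a Cohen ring of $k$ (over $k$ itself in characteristic zero). If $Q \to R$ is a surjection of complete local rings, then every local homomorphism $P \to R$ lifts to a local homomorphism $P \to Q$. Indeed, the Cohen ring lifts by \cite[$0_{\mathrm{IV}}$, 19.8.6(i)]{EGA}, and the variables can be lifted freely.

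\section{Complexes built from complexes of finite CI-dimension}

Different complexes may require different quasi-deformations, so we begin with a ring of operators which serves for all of them. The construction is Eisenbud's, with a regular sequence replaced by linear forms on $I$. For the related connection between conormal modules and central cohomology classes, see \cite{Iyengar}.

Let $G$ be a free complex over $\widehat{A}$, and lift its differential to matrices $\tilde\partial$ over $P$. The entries of $\tilde\partial^2$ lie in $I$. Given $\xi \in \Hom_P(I,\widehat{A})$, apply $\xi$ to these entries to get a map
$$\xi_G = \xi(\tilde\partial^2) \colon G \to \s^2 G.$$
This is a chain map, since $\tilde\partial$ commutes with $\tilde\partial^2$. Suppose that $f \colon G \to G'$ is a chain map of free complexes, with a lifting $\tilde f$. Then $\sigma = \tilde\partial' \tilde f - \tilde f \tilde\partial$ has entries in $I$, and
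$$\tilde\partial'^2 \tilde f - \tilde f \tilde\partial^2 = \tilde\partial' \sigma + \sigma \tilde\partial.$$
Hence $\xi(\sigma)$ is a homotopy between $\xi_{G'} f$ and $f \xi_G$. Up to homotopy, the maps $\xi_G$ are therefore independent of the lifting, natural in $G$, and commute with each other. They are also compatible with $\s$.

Choose generators $\xi_1, \dots, \xi_n$ of the $\widehat{A}$-module $\Hom_P(I,\widehat{A})$, and let $S = k[\chi_1, \dots, \chi_n]$, with variables of degree two. If $G$ is a free resolution of a homologically finite $A$-complex $X$, and $\widehat{G} = \widehat{A} \otimes_A G$, then $\E(X)$ is the cohomology of $\Hom_{\widehat{A}}(\widehat{G},k)$. Letting $\chi_j$ act through $(\xi_j)_{\widehat{G}}$ makes $\E(X)$ a graded $S$-module, and the long exact sequence of a triangle is $S$-linear. Consequently
$$\N(A) = \{ X \text{ homologically finite} \mid \E(X) \text{ is a finitely generated $S$-module} \}$$
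is a thick subcategory of $D(A)$. The complexity of a nonzero $X \in \N(A)$ equals the Krull dimension of $\E(X)$, and is thus finite.

\begin{lemma}\label{CI}
Every complex of finite CI-dimension belongs to $\N(A)$. Hence $\N(A)$ contains the thick subcategory generated by all such complexes.
\end{lemma}

\begin{proof}
Suppose that $\pd_Q(R \otimes_A M)$ is finite for the quasi-deformation $A \to R \leftarrow Q$, and let $J = (g_1, \dots, g_r)$ be the kernel of $Q \to R$. After completing, we may assume that $Q$ and $R$ are complete, so that $R$ is flat over $\widehat{A}$. Lift $P \to \widehat{A} \to R$ to a homomorphism $\psi \colon P \to Q$. Then $\psi(I) \subseteq J$. As $J/J^2$ is $R$-free on the classes of the $g_i$, the coordinates of $I \to J/J^2$ are $P$-linear maps $\lambda_1, \dots, \lambda_r \colon I \to R$. Flatness gives
$$\Hom_P(I,R) = \Hom_{\widehat{A}}(I/I^2,R) \cong R \otimes_{\widehat{A}} \Hom_P(I,\widehat{A}),$$
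and so $\lambda_i = \sum_j r_{ij} \xi_j$ for some $r_{ij} \in R$.

Let $F$ be a free resolution of $M$, and $\tilde\partial$ a lifting to $P$ of the differential of $\widehat{F}$. Then $\psi(\tilde\partial)$ lifts the differential of $R \otimes_A F$, and the resulting Eisenbud operators are
$$\theta_i = \lambda_i(\tilde\partial^2) = \sum_j r_{ij} \otimes (\xi_j)_{\widehat{F}}.$$
They act on $\Ext_R^*(R \otimes_A M,\ell) \cong \ell \otimes_k \E(M)$ as elements of $\ell \otimes_k S$. By Gulliksen's theorem, $\ell \otimes_k \E(M)$ is finitely generated over $\ell \otimes_k S$. Therefore $\E(M)$ is finitely generated over $S$.
\end{proof}

We shall lower the complexity by taking cones on elements of $S$, as in \cite{AvramovIyengar, Bergh}. However, these operators are defined only over $\widehat{A}$, and each cone might double the number of steps. Both problems are handled by working with filtered maps.

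Let $M$ be a homologically finite complex with a free resolution $F$. An \emph{$M$-tower of height $h$} is a free complex $G$ over $A$ with a decomposition $G = G^0 \oplus \cdots \oplus G^h$ into graded free modules, such that each $G^{\le j} = G^0 \oplus \cdots \oplus G^j$ is a subcomplex, and each layer $G^{\le j}/G^{\le j-1}$ is a finite direct sum of shifts of $F$. Such a complex lies in $\thick^{h+1}_{D(A)}(M)$.

\begin{lemma}\label{tower}
Let $G$ be an $M$-tower of height $h$, and let $\eta \in S$ be homogeneous of degree $d>0$. Then there is a chain map $f \colon G \to \s^d G$ which induces multiplication by $\eta$ on $\E(G)$, and whose cone is an $M$-tower of height $h+1$.
\end{lemma}

\begin{proof}
Let $\mathcal{H}(G)$ be the subcomplex of $\Hom_A(G,G)$ consisting of the maps which preserve every $G^{\le j}$, and define $\mathcal{H}(\widehat{G})$ in the same way over $\widehat{A}$. Filter $\mathcal{H}(G)$ by the amount by which a map lowers the index $j$. This filtration is finite, and its subquotients are finite sums of shifts of $\Hom_A(F,F)$. Since $M$ is homologically finite, the map
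$$\widehat{A} \otimes_A \Hom_A(F,F) \to \Hom_{\widehat{A}}(\widehat{F},\widehat{F})$$
is a quasi-isomorphism. By the five lemma, so is $\widehat{A} \otimes_A \mathcal{H}(G) \to \mathcal{H}(\widehat{G})$.

The differential of $\widehat{G}$ is block triangular, and we choose a block triangular lifting to $P$. The maps $(\xi_j)_{\widehat{G}}$ are then cycles in $\mathcal{H}(\widehat{G})$. Lifting the coefficients of $\eta$ to $\widehat{A}$ and substituting these maps for the variables, we obtain a cycle $f' \colon \widehat{G} \to \s^d \widehat{G}$ in $\mathcal{H}(\widehat{G})$ which induces $\eta$ on $\E(G)$. Now $\widehat{A} = A + \m \widehat{A}$, so there is a cycle $f \colon G \to \s^d G$ in $\mathcal{H}(G)$ such that the class of $\widehat{f} - f'$ lies in $\m \HH(\mathcal{H}(\widehat{G}))$. As $\m$ annihilates $\E(G)$, the map $f$ also induces $\eta$.

Decompose the cone $G' = \s^d G \oplus \s G$ of $f$ by setting
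$$G'^j = \s^d G^j \oplus \s G^{j-1} \qquad (0 \le j \le h+1),$$
where $G^{-1} = G^{h+1} = 0$. The component of the differential given by $f$ sends $\s G^{j-1}$ into $\s^d G^{\le j-1} \subseteq G'^{\le j-1}$. Hence each $G'^{\le j}$ is a subcomplex, and the $j$th layer of $G'$ is the direct sum, as a complex, of shifts of the $j$th and $(j-1)$th layers of $G$.
\end{proof}

We can now prove the main result. The use of operators of large degree to control the homology is taken from \cite[Lemma 3.1]{DFG}.

\begin{theorem}\label{main}
Let $A$ be a local ring, and let $M$ be a nonzero complex in $\N(A)$, for instance one in the thick subcategory generated by all the complexes of finite CI-dimension. Then $c = \cx M$ is finite, and for every $0 \le t \le c$ there is a complex
$$K \in \thick_{D(A)}^{c-t+1}(M)$$
of complexity $t$, such that $\HH(K)$ is a direct sum of $2^{c-t}$ shifts of $\HH(M)$. In particular, $K$ is nonzero and has the same support as $M$.
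\end{theorem}

\begin{proof}
For each $0 \le h \le c$ we construct an $M$-tower $G$ of height $h$ and complexity $c-h$, whose homology is a sum of $2^h$ shifts of $\HH(M)$. For $h=0$, take a free resolution of $M$. Suppose that $G$ has been constructed for some $h<c$.

Since $\N(A)$ is thick, $\E(G)$ is a finitely generated $S$-module, of dimension $c-h>0$. By prime avoidance, there is a homogeneous $\eta \in S$ of positive degree $d$ lying in no associated prime of $\E(G)$ other than the homogeneous maximal ideal. Multiplication by $\eta$ on $\E(G)$ then has a kernel of finite length, and a cokernel of dimension $c-h-1$. Replacing $\eta$ by a power, we may assume that $d > b-a+1$, where $\HH(G)$ is concentrated in the degrees $a, \dots, b$.

Let $f$ be the map given by Lemma \ref{tower}. Its cone $G'$ is an $M$-tower of height $h+1$, and there is a triangle
$$G \xrightarrow{f} \s^d G \to G' \to \s G.$$
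This shows that $\E(G')$ is an extension of shifts of the kernel and the cokernel of $\eta$, whence $\cx G' = c-h-1$. By the choice of $d$, the map $\HH(f)$ is zero, and $\HH(\s^d G)$ and $\HH(\s G)$ are concentrated in disjoint sets of degrees. Therefore $\HH(G') \cong \s^d \HH(G) \oplus \s \HH(G)$, and the induction is complete. Take for $K$ the tower of height $c-t$.
\end{proof}

The bound cannot be lowered for any $c$ and $t$. Namely, if $A$ is a complete intersection of codimension $c$, then $k$ has finite CI-dimension and complexity $c$. By \cite[Theorem 11.3]{ABIM}, every nonzero $K \in \thick^n_{D(A)}(k)$ satisfies $n \ge c - \cx K+1$.

Recall from \cite{GJT} that a nonzero module $M$ has \emph{finite quasi-projective dimension} if there is a nonzero perfect complex all of whose homology modules are sums of copies of $M$. The case $t=0$ of the theorem gives the following.

\begin{corollary}
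Every nonzero complex in $\N(A)$ is proxy small, and hence virtually small. Every nonzero module in $\N(A)$ has finite quasi-projective dimension.
\end{corollary}

\begin{remark}
If $k$ is infinite, and we do not insist on the description of $\HH(K)$, then each $\eta$ in the proof can be chosen of degree two. The result is a nonzero perfect $M$-tower of height $c$ whose $j$th layer is a sum of $\binom{c}{j}$ copies of $\s^{2c-j}F$. In the terminology of Matsui \cite{Matsui}, this is a quasi-projective filtration of range $c$. By the Auslander--Buchsbaum formula proved there, $\operatorname{qpl} M - \operatorname{qpd} M \le \cx M$. Matsui asks whether equality holds when $M$ has finite CI-dimension; we do not address the reverse inequality.
\end{remark}

\section{Direct sums and CI-dimension}

In this section we construct a ring with two deformations which cannot be combined, not even after a flat extension. Let $U = \QQ[x,y,a_1,a_2,e_1,e_2]$, graded so that $x,y$ have degree one and the other variables have degree two. Put $b_1 = a_1 - xy$ and $b_2 = a_2$, and define
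$$L = (a_1,a_2)^3 + (e_1,e_2)^3 + (b_1,b_2)(e_1,e_2), \qquad I = L + (x^3,y^3), \qquad A = U/I.$$
The ideals $L$ and $I$ are homogeneous, and $A$ is an Artinian local ring.

Let $W$ be a $\QQ[x,y]$-algebra in which $x^3y^3=0$. Then $W \otimes_{\QQ[x,y]} U/L$ is a free $W$-module with basis
\begin{equation}\label{basis}
1, \ a_1, \ a_2, \ a_1^2, \ a_1a_2, \ a_2^2, \ e_1, \ e_2, \ e_1^2, \ e_1e_2, \ e_2^2.
\end{equation}
Indeed, these elements clearly generate. They are independent because their images in
$$W[a_1,a_2]/(a_1,a_2)^3 \times W[e_1,e_2]/(e_1,e_2)^3$$
are, where the first component of the map sends the $e_j$ to zero and the second sends the $b_i$ to zero. In particular, $A$ is free over $C = \QQ[x,y]/(x^3,y^3)$ on the basis \eqref{basis}.

\begin{lemma}\label{degree}
Every homogeneous $U$-linear map $\xi \colon I \to A$ of degree at most $-3$ vanishes on $L$.
\end{lemma}

\begin{proof}
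The elements $\xi(b_ie_j)$ have degree at most one, and so belong to $C$. Comparing the coefficients of $a_1$ and $a_2$ in the equation $b_2 \xi(b_1e_j) = b_1 \xi(b_2e_j)$, we see that they are zero.

If $h$ is a cubic monomial in $a_1,a_2$ or in $e_1,e_2$, then $\xi(h)$ has degree at most three, so
$$\xi(h) = c_0 + c_1a_1 + c_2a_2 + c_3e_1 + c_4e_2 \qquad (c_i \in C).$$
If $h$ is a monomial in $e_1,e_2$, then $a_2h \in (b_2e_1,b_2e_2)$. Thus $a_2\xi(h)=0$, which gives $c_0=c_1=c_2=0$. If $h$ is a monomial in $a_1,a_2$, then $e_1h \in (b_1e_1, b_2e_1, x^3y^3e_1)$, and $\xi(x^3y^3e_1) = y^3e_1\xi(x^3) = 0$. Thus $e_1\xi(h)=0$, which gives $c_3=c_4=0$.

Now let $(z_1,z_2)$ be either $(a_1,a_2)$ or $(e_1,e_2)$. We have shown that the elements $w_i = \xi(z_1^{3-i}z_2^i)$ are polynomials of degree at most one in $z_1,z_2$ over $C$. The equations $z_2w_i = z_1w_{i+1}$ hold in $A$ for $i=0,1,2$, and by \eqref{basis} they hold in the polynomial ring $C[z_1,z_2]$. There we obtain $z_2^3w_0 = z_1^3w_3$. This forces $w_0=0$, and then $w_i=0$ for all $i$.
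\end{proof}

\begin{theorem}\label{sum}
The $A$-modules $A/xA$ and $A/yA$ have finite CI-dimension, but their direct sum has infinite CI-dimension.
\end{theorem}

\begin{proof}
Let $W = \QQ[[x]][y]/(y^3)$ and $Q_1 = W \otimes_{\QQ[x,y]} U/L$. By \eqref{basis}, the ring $Q_1$ is finite and free over $\QQ[[x]]$. It is local, the element $x$ is regular on it, and $A = Q_1/x^3Q_1$. Since $A/xA = Q_1/xQ_1$ has projective dimension one over $Q_1$, it has finite CI-dimension. By symmetry, so does $A/yA$.

Suppose that $A \to R \leftarrow Q$ is a quasi-deformation such that both $R/xR$ and $R/yR$ have finite projective dimension over $Q$. Let $J$ be the kernel of $Q \to R$, and $\mathfrak{n}$ the maximal ideal of $Q$. The residue field $\ell$ of $Q$ has characteristic zero, so $Q$ contains $\QQ$, and $U \to R$ lifts to a homomorphism $U \to Q$. We use the same letters for elements of $U$ and their images in $Q$.

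We first reduce to the case where $J$ is principal. As $R$ is flat over $C$, the minimal free resolution of $R/xR$ has differentials alternately $x$ and $x^2$. If $x^3$ belonged to $\mathfrak{n}J$, then the Eisenbud operators would act trivially on the infinite dimensional space $\Ext_R^*(R/xR,\ell)$, contrary to Gulliksen's theorem. Thus $x^3$, and likewise $y^3$, is nonzero in $J/\mathfrak{n}J$. Choose minimal generators $g_1, \dots, g_r$ of $J$ such that both elements have a nonzero first coordinate. These generators form a regular sequence in any order. Replacing $Q$ by $Q/(g_2, \dots, g_r)$, we have
$$R = Q/gQ, \qquad x^3 = ug, \qquad y^3 = vg,$$
where $g$ is a regular element and $u,v$ are units. We derive a contradiction from this and the flatness of $R$ over $A$.

Put $\fa_i = U_{\ge i}Q$, so that $\fa_i = Q$ for $i \le 0$. Division by $g$ defines a $U$-linear map $I \to R$. By flatness $\Hom_U(I,R) \cong R \otimes_A \Hom_U(I,A)$, so this map is an $R$-linear combination of homogeneous maps $I \to A$. Lemma \ref{degree} therefore shows that in $Q$ we have
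\begin{equation}\label{first}
h \in g(\fa_{d-2} + gQ) \quad \text{for all } h \in L \text{ homogeneous of degree } d.
\end{equation}

Consider the multiplicative filtration $\F^i = \sum_{l \ge 0} g^l \fa_{i-3l}$ of $Q$, and note that $\F^i = \fa_i + g\F^{i-3}$. The elements $x^3,y^3$ lie in $g\F^0$. By \eqref{first}, the generators of $L$ of degree four lie in $g\F^2$, and those of degree six lie in $g\F^3$. Consequently $(I \cap U_{\ge i})Q \subseteq g\F^{i-3}$ for all $i$. We claim that
\begin{equation}\label{strict}
q \in Q \text{ and } gq \in \F^i \quad \Longrightarrow \quad q \in \F^{i-3}.
\end{equation}
It suffices to prove that $\fa_i \cap gQ \subseteq g\F^{i-3}$. Let $p_1, \dots, p_m$ generate the ideal $U_{\ge i}$, and suppose that $\sum q_jp_j \in gQ$ with $q_j \in Q$. By flatness, the resulting relation among the $p_j$ in $R$ is an $R$-linear combination of relations in $A$. In other words, $q_j \equiv \sum_l q'_l c_{lj}$ modulo $g$, for some $q'_l \in Q$ and $c_{lj} \in U$ with $\sum_j c_{lj}p_j \in I$. Then
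$$\sum q_jp_j \in (I \cap U_{\ge i})Q + g\fa_i \subseteq g\F^{i-3},$$
and the claim follows.

Using \eqref{first}, write
$$a_1^3 = g(\rho_0 + gs_0), \qquad a_1^2a_2 = g(\rho_1 + gs_1), \qquad b_1e_1 = gp,$$
with $\rho_0,\rho_1 \in \fa_4$, $s_0,s_1 \in Q$ and $p \in \F^2$. Cancelling $g$ in the identity $a_2 \cdot a_1^3 = a_1 \cdot a_1^2a_2$ gives
$$g(s_0a_2 - s_1a_1) = a_1\rho_1 - a_2\rho_0 \in \F^6.$$
By \eqref{strict}, the element $s_0a_2 - s_1a_1$ lies in $\F^3 = \fa_3 + gQ$. If $s_0$ were a unit, then $a_2$ would lie in $(a_1A + A_{\ge 3})R$, and hence in $a_1A + A_{\ge 3}$ by faithful flatness. This is false, so $s_0$ is not a unit.

Next, cancelling $g$ in the identity
$$a_1^3e_1 - x^3y^3e_1 = b_1e_1(a_1^2 + a_1xy + x^2y^2)$$
gives
$$g(s_0 - uv)e_1 = p(a_1^2 + a_1xy + x^2y^2) - \rho_0e_1 \in \F^6.$$
Since $s_0 - uv$ is a unit, \eqref{strict} shows that $e_1 \in \fa_3 + gQ$. By faithful flatness, $e_1 \in A_{\ge 3}$. This is a contradiction, because $e_1$ is a nonzero element of $A$ of degree two.
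\end{proof}

Thus the complexes of finite CI-dimension do not in general form a thick subcategory, in contrast to \cite[Lemma 3.1]{Bergh}, which says that each one of them generates a thick subcategory consisting of such complexes.

\begin{remark}
Theorem \ref{main} also applies to indecomposable modules of infinite CI-dimension. Let $M = A/(x,y)A = A \otimes_C \QQ$. As $C/xC$ and $C/yC$ have finite length, the module $A/xA \oplus A/yA$ lies in $\thick_{D(A)}(M)$. Hence $M$ has infinite CI-dimension, by Theorem \ref{sum} and the lemma just cited. On the other hand, take for $P$ the completion of $U$. The map $IP \to x^3Q_1/x^6Q_1 \cong A$ sends $x^3$ to $1$ and $y^3$ to $0$, and there is a similar map with $x$ and $y$ interchanged. These two maps act on $\E(M) = \Ext_C^*(\QQ,\QQ)$ as the Eisenbud operators of $\QQ[[x,y]] \to C$. By Gulliksen's theorem, $M$ belongs to $\N(A)$.
\end{remark}

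\section{Limits of the main result}

For a local ring $A$, let $T$ be the tensor algebra of $\Ext_A^1(k,k)$ over $k$. Composition of maps makes $X \mapsto \E(X)$ a cohomological functor to graded $T$-modules, which takes suspensions to degree shifts. If $G$ is a minimal free resolution of $X$, then $\E(X) = \Hom_A(G,k)$. Given a basis of $\m/\m^2$ containing an element $x$, the dual basis element $x^* \in \Ext^1_A(k,k)$ acts as the transpose of the coefficient matrix of $x$ in the differential modulo $\m^2$. This is so up to a sign which depends only on the degree, and which we remove by rescaling.

Let $\mathcal{A}$ be either the category of graded $T$-modules, or its Serre quotient by the modules which vanish in large degrees. In the quotient, a morphism is a homomorphism defined in large degrees. The following lemma rests on Ringel's process of simplification \cite[1.2]{Ringel}, whose short proof we include.

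\begin{lemma}\label{brick}
Let $M$ be a homologically finite complex, and suppose that every nonzero morphism in $\mathcal{A}$ from $\E(M)$ to a shift of $\E(M)$ is an isomorphism. Then for every $X \in \thick_{D(A)}(M)$, the object $\E(X)$ has a finite filtration in $\mathcal{A}$ whose subquotients are shifts of $\E(M)$.
\end{lemma}

\begin{proof}
Let $\mathcal{W}$ be the class of objects having such a filtration. We show that the kernel and cokernel of a morphism $f \colon Y \to Z$ in $\mathcal{W}$ belong to $\mathcal{W}$, by induction on the length of the filtration of $Y$. Let $Y_1$ be its first step. If $f(Y_1)=0$, apply the induction hypothesis to $Y/Y_1 \to Z$. Otherwise, let $Z_i$ be the first step of the filtration of $Z$ containing $f(Y_1)$. The map $Y_1 \to Z_i/Z_{i-1}$ is nonzero, and hence an isomorphism. Then $Z/f(Y_1)$ lies in $\mathcal{W}$, and $Y/Y_1 \to Z/f(Y_1)$ has the same kernel and cokernel as $f$, so induction applies again.

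Thus $\mathcal{W}$ is closed under shifts, extensions, kernels and cokernels, and therefore under summands. By the long exact sequence, the complexes $X$ with $\E(X) \in \mathcal{W}$ form a thick subcategory.
\end{proof}

We apply the lemma to tensor powers of a module constructed by Gasharov and Peeva \cite{GP}, who used it to show that bounded Betti numbers do not imply periodicity.

\begin{theorem}\label{rigid}
For every $c \ge 1$ there is a finitely generated module $M \neq 0$ over an Artinian local ring $A$, such that every nonzero complex in $\thick_{D(A)}(M)$ has complexity $c$. In particular, $M$ has finite complexity and is not virtually small.
\end{theorem}

\begin{proof}
The ring
$$B = \QQ[v,x,y,z]/(v^2, \ x^2, \ y^2, \ z^2, \ xy, \ 2vx+xz, \ vy+yz)$$
has basis $1,v,x,y,z,vx,vy,vz$. The ideals $vB$ and $zB$ both have dimension four, so each is its own annihilator. The matrices
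$$\partial_n = \begin{pmatrix} v & 2^nx+y \\ 0 & z \end{pmatrix} \qquad (n \ge 1)$$
define a complex $F$ with $F_n = B^2$ for $n \ge 0$. It is an extension of the minimal resolutions of $B/vB$ and $B/zB$, and is therefore a minimal resolution of $\HH_0(F)$. Let $A = B^{\otimes c}$ and $M = \HH_0(F)^{\otimes c}$, with tensor products over $\QQ$. The minimal resolution of $M$ is $F^{\otimes c}$, so
$$\E(M) = \bigoplus_{(n_1, \dots, n_c) \in \mathbb{N}^c} (\QQ^2)^{\otimes c}$$
and $\cx M = c$.

We define four operators on $\E(M)$ which preserve the multidegree $(n_1, \dots, n_c)$. Let $p_i$ and $q_i$ be the two coordinate projections in the $i$th tensor factor. Let $u_i$ act on that factor by sending the first basis vector to the second and the second to zero. Let $\omega_i$ be multiplication by $2^{n_i+1}$. The duals of the variables in the $i$th copy of $B$ then act as
$$v_i^* = \tau_ip_i, \qquad z_i^* = \tau_iq_i, \qquad y_i^* = \tau_iu_i, \qquad x_i^* = \tau_iu_i\omega_i,$$
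where $\tau_i$ raises $n_i$ by one and is, up to sign, the identity on each copy of $(\QQ^2)^{\otimes c}$.

Let $f$ be a $T$-linear endomorphism of $\E(M)$, of any degree. It commutes with the injective map $\tau_i = v_i^* + z_i^*$, and hence with $p_i$, $u_i$ and $u_i\omega_i$. So $f$ preserves the image $V$ of $p_1 \cdots p_c$, which is one dimensional in each multidegree. Since $u_i$ is injective on $V$, the restriction of $f$ to $V$ commutes with every $\omega_i$. The eigenvalues of the $\omega_i$ determine the multidegree, so $f$ acts on each component of $V$ by a scalar. These scalars are equal, because $f$ commutes with the $\tau_i$. Finally, $\E(M)$ is spanned by $V$ and its images under products of the $u_i$. Hence $f$ is multiplication by a scalar, and in particular it is zero unless its degree is zero.

Lemma \ref{brick} now applies in the category of graded $T$-modules. If $X \in \thick_{D(A)}(M)$ is nonzero, then $\E(X)$ is nonzero, and there are integers $j_1, \dots, j_m$, with $m \ge 1$, such that $\beta_n(X) = \sum_i \beta_{n-j_i}(M)$ for all $n$. Therefore $\cx X = c$.
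\end{proof}

When $c=1$, the module $M$ is an extension of $B/vB$ and $B/zB$. These two modules are periodic of period one, and so satisfy the conclusion of Theorem \ref{main}. That conclusion therefore does not pass to thick closures for formal reasons.

Over a complete intersection, thick subcategories are classified by supports \cite{Stevenson}. A lattice of specialization closed subsets is distributive, so our last result shows that no classification of this kind extends to complexes of finite CI-dimension.

\begin{proposition}\label{lattice}
Over $A = \QQ[x,y,z]/(x^2,y^2,yz,z^2)$ there is a module $M$ of finite CI-dimension such that the lattice of thick subcategories of $\thick_{D(A)}(M)$ is not distributive.
\end{proposition}

\begin{proof}
Let $M_i$ be the cokernel of $x+D_i$, where
$$D_1 = (y), \qquad D_2 = (z), \qquad D_3 = \begin{pmatrix} y & y \\ 0 & z \end{pmatrix}.$$
Over $Q = \QQ[[x]][y,z]/(y,z)^2$ we have $(x+D_i)(x-D_i) = x^2$, and $A = Q/x^2Q$. Thus $\pd_Q M_i = 1$, and the minimal $A$-free resolution of $M_i$ has differentials alternately $x+D_i$ and $x-D_i$. The module $M = M_1 \oplus M_2$ has finite CI-dimension, and $M_3$ is an extension of $M_1$ and $M_2$.

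Write the transpose of $D_i$ as $yY_i + zZ_i$, with rational matrices $Y_i,Z_i$. On the component of $\E(M_i)$ of degree $n \ge 0$, the elements $x^*,y^*,z^*$ act as $1$, $(-1)^nY_i$ and $(-1)^nZ_i$. We take for $\mathcal{A}$ the Serre quotient. A morphism from $\E(M_i)$ to its $j$th shift is then given by a single matrix $f$ satisfying
$$fY_i = (-1)^jY_if, \qquad fZ_i = (-1)^jZ_if.$$
If $j$ is odd, then $f$ anticommutes with the unipotent matrix $Y_i+Z_i$, so $f=0$. If $j$ is even, then $f$ is a scalar. Hence Lemma \ref{brick} applies to each $M_i$.

Put $\mathcal{X}_i = \thick_{D(A)}(M_i)$. By the lemma, $z^*$ acts nilpotently on $\E(X)$ in large degrees if $X \in \mathcal{X}_1$, and $y^*$ does so if $X \in \mathcal{X}_2$. If $X \in \mathcal{X}_3$ is not perfect, then $\E(X)$ contains a shift of $\E(M_3)$ in large degrees. In that case neither element acts nilpotently, since $Y_3$ and $Z_3$ are nonzero idempotents. Therefore $\mathcal{X}_3 \cap \mathcal{X}_1$ and $\mathcal{X}_3 \cap \mathcal{X}_2$ consist of perfect complexes, and so does their join. However, the intersection of $\mathcal{X}_3$ with the join of $\mathcal{X}_1$ and $\mathcal{X}_2$ contains $M_3$, which is not perfect.
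\end{proof}

\end{document}
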